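\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dg}{\dagger}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf Complete Solution of the Bosonic Quasi-Gaudin Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The bosonic Hamiltonians associated with the quasi-Gaudin algebra are integrable, but the Bethe ansatz gives only finitely many of their eigenstates. We solve them on the whole Hilbert space, for any number of modes. The multi-mode Hamiltonians have infinite deficiency indices. Nevertheless, the commuting self-adjoint extensions of their conserved operators form exactly one circle. For each extension we obtain an orthonormal basis of factorised eigenfunctions and exact quantisation conditions. For all but one extension the joint spectrum is simple and is labelled by nodal quantum numbers, among which we locate the Bethe states.
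\\[2mm]
PACS Numbers: 02.30.Ik, 02.30.Tb, 03.65.Fd.
\end{abstract}

\section{Introduction}

In \cite{LLZ} Lee, Links and Zhang used Ushveridze's quasi-Gaudin algebra \cite{U1,U2} to construct integrable bosonic models without $U(1)$ symmetry. The models are quasi-exactly solvable (QES): they have a finite-dimensional invariant subspace, to which the algebraic Bethe ansatz applies. Those authors asked whether the rest of the spectrum can be reached by another method. To our knowledge the question has remained open. The general theory in \cite{U2} is algebraic, and expressly leaves aside hermiticity and normalisability.

A natural tool is separation of variables. It was developed for the Gaudin model by Sklyanin \cite{Skl}, related to confocal coordinates by Kuznetsov \cite{Kuz}, and used to construct QES systems by Ushveridze \cite{Ubook}. It has also been applied to spin-boson models without a reference state \cite{Amico}. Gaudin models on unitary representations of $SL(2,\R)$ have more recently been studied by Etingof, Frenkel and Kazhdan \cite{EFK}, in connection with the analytic Langlands correspondence.

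The Hamiltonians of \cite{LLZ} present a further difficulty. They are cubic in the boson operators, and such expressions need not determine a self-adjoint operator. Self-adjoint extensions have been classified for higher-order squeezing of one mode \cite{FBL}, and for one mode coupled to matter through a bounded normal operator \cite{FKBL}. Deficiency indices of general single-mode polynomials are treated in \cite{FSBL}, where $(b^\dg)^2b+b^\dg b^2$ is listed as not essentially self-adjoint. These results do not cover several coupled modes without a conserved particle number.

In this paper we settle both problems for the Hamiltonian $H=H_0+H_1$ of \cite{LLZ},
\begin{equation}\label{H}
\begin{split}
H_0&=wN_b+\sum_{i=1}^m2\epsilon_iS_i^z+g\sum_{i=1}^m\big(bS_i^++b^\dg S_i^-\big),\\
H_1&=g\Big((b+b^\dg)\Big(n+f^z-\sum_{i=1}^mS_i^z\Big)-b^\dg b^2-(b^\dg)^2b\Big).
\end{split}
\end{equation}
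Here $N_b=b^\dg b$, the $S_i^{z,\pm}$ generate unitary $su(1,1)$ modules of lowest weights $s_i>0$, and $f^z=\sum_is_i$. All parameters are real and $g\neq0$. The $\epsilon_i$ are distinct and non-zero, as the conserved operators of \cite{LLZ} require. A QES sector exists for $n=0,1,2,\dots$, but we allow every real $n$.

We show that for $m\ge1$ the operator $H$ has deficiency indices $(\infty,\infty)$. Requiring the conserved operators to have commuting self-adjoint extensions reduces this freedom to a single parameter $\gamma\in\R\cup\{\infty\}$. For each $\gamma$ there is a complete set of eigenfunctions, each a product of solutions of one ordinary differential equation. The Bethe states are the polynomial solutions. Every other eigenfunction has a logarithmic singularity or a jump on a hyperplane, and $\gamma$ is the ratio of the jump to the coefficient of the logarithm.

The mechanism is an interior point at which the leading coefficient of the differential equation changes sign. In one variable it is known from the work of Colin de Verdi\`ere and Le Bihan \cite{CL} and of Connes and Moscovici \cite{CM}. Our completeness and oscillation arguments adapt methods of multiparameter spectral theory \cite{Atk,Vol}. Commuting extensions have been classified in other settings, for example for partial derivatives on a square \cite{JP}.

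Section 2 recalls the conserved operators, and Section 3 separates the variables. Section 4 studies the separated equation. We prove completeness in Section 5, classify the extensions in Section 6, and assign quantum numbers in Section 7. Section 8 concludes.

\section{Quasi-Gaudin Algebra and Conserved Operators}

The generators satisfy $[b,b^\dg]=1$, $[S_i^z,S_i^\pm]=\pm S_i^\pm$ and $[S_i^-,S_i^+]=2S_i^z$. They act in the tensor product $\cH$ of the Fock space of $b$ with the $m$ modules. Put
\[
N=N_b+\sum_i(S_i^z-s_i),
\]
and let $\cD$ be the linear span of the eigenvectors of $N$. All operators are initially defined on $\cD$. In this notation $H_1=g\big(b^\dg(n-N)+(n-N)b\big)$.

The single-mode and two-mode realisations used in \cite{LLZ} are orthogonal sums of such spaces, with $s_i\in\{\frac14,\frac34\}$ and $s_i\in\{\frac12,1,\frac32,\dots\}$ respectively. Our results apply to each summand. If the number $n+f^z$ is held fixed, then $n$ is negative or non-integral in some summands, which is one reason to allow all real $n$.

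Set $\omega=w/g$ and $e_i=2\epsilon_i/g$. After a rescaling, the Gaudin generators of \cite{LLZ} are
\[
S^-(\lambda)=b+\sum_i\frac{S_i^-}{\lambda-e_i},\quad
S^+(\lambda)=b^\dg+\sum_i\frac{S_i^+}{\lambda-e_i},\quad
S^z(\lambda)=\frac{\omega-\lambda}2+\sum_i\frac{S_i^z}{\lambda-e_i}.
\]
Suppressing the argument $\lambda$, the quasi-Gaudin generating function is
\begin{equation}\label{Hn}
\begin{split}
H_n(\lambda)={}&(S^z)^2-\tfrac12(S^+S^-+S^-S^+)\\
&+\frac{S^z(2n-2N+1)-S^-(n-N+1)-S^+(n-N)}{\lambda}-\frac1{4\lambda^2}.
\end{split}
\end{equation}
It is symmetric for real $\lambda$, and its values commute on $\cD$ \cite{U2,LLZ}. Define
\[
P(\lambda)=\prod_i(\lambda-e_i),\qquad
f(\lambda)=\frac{\omega-\lambda}2+\frac1{2\lambda}+\sum_i\frac{s_i}{\lambda-e_i}.
\]
The double poles of $H_n$ and of $f^2+f'$ have the same coefficients, namely $s_i(s_i-1)$ at $e_i$ and $-\frac14$ at $0$. Expansion at infinity gives
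\[
f^2+f'-n-H_n(\lambda)=\frac1\lambda\Big(\frac Hg-\omega n-\sum_ie_is_i\Big)+O(\lambda^{-2}).
\]
Hence
\begin{equation}\label{R}
R(\lambda):=\lambda P(\lambda)\big(f^2+f'-n-H_n(\lambda)\big)=\sum_{k=0}^mR_k\lambda^k
\end{equation}
is a polynomial with symmetric coefficients, and
\begin{equation}\label{HR}
H=wn+2\sum_i\epsilon_is_i+gR_m .
\end{equation}

By an \emph{integrable extension} we mean a family of self-adjoint extensions of $R_0,\dots,R_m$ in $\cH$ whose spectral projections commute. It determines a self-adjoint extension of $H$ through (\ref{HR}). We identify a joint eigenvalue $(r_0,\dots,r_m)\in\R^{m+1}$ with the polynomial $r(\lambda)=\sum_kr_k\lambda^k$.

The only term of (\ref{Hn}) that raises $N$ is $-S^+(n-N)/\lambda$. For $n=0,1,2,\dots$ the subspace $V_{\rm QES}$ on which $N\le n$ is therefore invariant. Its dimension is $\binom{n+m+1}{m+1}$. The Bethe equations of \cite{LLZ} for this sector are
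\begin{equation}\label{BAE}
\sum_{l\ne j}\frac1{\mu_j-\mu_l}+f(\mu_j)=0,\qquad j=1,\dots,n.
\end{equation}

\section{Separated Representation of the Quasi-Gaudin Algebra}

We realise $\cH$ as the $L^2$ space on $\R\times(0,\infty)^m$ with measure
$e^{-q^2/2}dq\prod_ix_i^{2s_i-1}e^{-x_i}dx_i$. The generators are $b=\partial_q$, $b^\dg=q-\partial_q$ and
\[
S_i^-=-x_i\partial_{x_i}^2-2s_i\partial_{x_i},\quad
S_i^z=S_i^-+x_i\partial_{x_i}+s_i,\quad
S_i^+=S_i^-+2x_i\partial_{x_i}+2s_i-x_i .
\]
The products of Hermite and Laguerre polynomials form an eigenbasis of $N$. Thus $\cD$ is the space of polynomials, and $V_{\rm QES}$ consists of those of degree at most $n$.

Consider the combinations
\begin{align*}
X(\lambda)&=S^++S^--2S^z=\lambda-\omega+q-\sum_i\frac{x_i}{\lambda-e_i},\\
Y(\lambda)&=S^z-S^-+\frac1{2\lambda}=f(\lambda)-\partial_q+\sum_i\frac{x_i\partial_{x_i}}{\lambda-e_i}.
\end{align*}
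Write $Y_0=S^z-S^-$. At equal arguments $[S^z,S^-]=\partial_\lambda S^-$ and $[S^-,S^+]=-2\partial_\lambda S^z$. The first line of (\ref{Hn}) is therefore $Y_0^2+\partial_\lambda Y_0-XS^-$. The second is $(Y_0-X(n-N))/\lambda-1/(4\lambda^2)$. Adding them gives
\begin{equation}\label{XY}
H_n(\lambda)=Y^2+\partial_\lambda Y-X\Big(S^-+\frac{n-N}\lambda\Big).
\end{equation}
The operator $N$ thus disappears at the zeros of $X$, which we take as coordinates, following \cite{Skl}.

Order the $e_i$ increasingly and put
\[
I_0=(-\infty,e_1),\quad I_1=(e_1,e_2),\quad\dots,\quad I_m=(e_m,\infty),\qquad \Omega=I_0\times\dots\times I_m,
\]
with $I_0=\R$ if $m=0$. Throughout, $p$ is the index for which $0\in I_p$. On each $I_a$ the function $X$ increases from $-\infty$ to $\infty$, so it has one zero $u_a$ there. From $X(\lambda)=\prod_a(\lambda-u_a)/P(\lambda)$ we obtain
\begin{equation}\label{coord}
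q=\omega+\sum_ie_i-\sum_au_a,\qquad x_i=-\frac{\prod_a(e_i-u_a)}{P'(e_i)} .
\end{equation}
These formulae map $\Omega$ bijectively onto $\R\times(0,\infty)^m$, and extend to a homeomorphism of the closures. Since $(q,x)$ is an invertible affine function of the elementary symmetric polynomials in $u$, the Jacobian is a non-zero constant times
\[
\Delta(u)=\prod_{a<l}(u_l-u_a).
\]
Expanding $\log(X/\lambda)$ to order $\lambda^{-2}$ shows that $\frac12q^2+\sum_ix_i-\frac12\sum_a(u_a-\omega)^2$ is constant. Up to a constant factor in the norm, then,
\[
\cH=L^2(\Omega,\Delta\,d\rho),\qquad d\rho=\prod_a\rho(u_a)\,du_a,\qquad
\rho(u)=e^{-(u-\omega)^2/2}\prod_i|u-e_i|^{2s_i-1}.
\]

Let $\partial_a=\partial/\partial u_a$. By (\ref{coord}), $(Y(\lambda)\psi)|_{\lambda=u_a}=(\partial_a+f(u_a))\psi$ for smooth $\psi$. The chain rule and (\ref{XY}) give $(H_n(\lambda)\psi)|_{\lambda=u_a}=(\partial_a+f(u_a))^2\psi$. Define
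\[
\sigma(u)=uP(u)\rho(u),\qquad
\tau y=-uP\,(y''+2fy'+ny)=-\rho^{-1}(\sigma y')'-nuPy,
\]
and let $\tau_a$ denote $\tau$ acting in $u_a$. We have obtained the identities
\begin{equation}\label{sep}
\sum_ku_a^kR_k=\tau_a,\qquad a=0,\dots,m.
\end{equation}
Lagrange interpolation now gives, for any polynomial $r$ of degree at most $m$,
\begin{equation}\label{lag}
\Delta R(\lambda)=\sum_aC_a(\lambda)\tau_a,\qquad
\Delta\, r(\lambda)=\sum_aC_a(\lambda)r(u_a),
\end{equation}
where $C_a(\lambda)=\Delta\prod_{l\ne a}(\lambda-u_l)/(u_a-u_l)$. The polynomial $C_a(\lambda)$ is $\Delta$ with $u_a$ replaced by $\lambda$. In particular it does not depend on $u_a$.

\section{Solutions of the Separated Equation}

The separated equation is $\tau y=ry$. It is useful to consider slightly more generally
\begin{equation}\label{ode}
\tau y=vy,\qquad v=r+t\kappa,\qquad \kappa(u)=(1+u^2)^{m/2},\quad t\in\R .
\end{equation}
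The solutions constructed below depend continuously on $(r,t)$, and all estimates are uniform on bounded sets of $(r,t)$.

\emph{The points $e_i$.} The Frobenius exponents are $0$ and $1-2s_i<1$. There is a unique solution $y_i$ which is analytic at $e_i$ with $y_i(e_i)=1$. On either side of $e_i$ a second solution is
\begin{equation}\label{z}
z=y\int_{u_*}^u\frac{d\xi}{\sigma y^2},
\end{equation}
with $y=y_i$ and $u_*$ close to $e_i$. Since $|\sigma|$ is comparable to $|u-e_i|^{2s_i}$,
\begin{equation}\label{flux}
\sigma y_i'\to0,\qquad \sigma z'\to1\qquad(u\to e_i).
\end{equation}

\emph{Infinity.} The substitution $y=u^n\zeta$ gives $(\sigma_1\zeta')'=-\sigma_1h\zeta$, where $\sigma_1=\sigma u^{2n}$ and $h=O(1/u)$. Consider
\begin{equation}\label{volt}
\zeta(u)=1-\int_u^\infty\Big(\int_u^\xi\frac{\sigma_1(\xi)}{\sigma_1(\xi')}\,d\xi'\Big)h(\xi)\zeta(\xi)\,d\xi
\end{equation}
along horizontal rays in the region ${\rm Re}\,u\ge\omega$, $|u-\omega|$ large. The coefficients are continued analytically from large positive $u$. We have $\sigma_1'/\sigma_1=-(u-\omega)+O(1/u)$. With $d={\rm Re}\,\xi-\omega$, the inner integral is therefore bounded by
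\[
e^{-(d-1)^2/2}\int_0^de^{(d'-1)^2/2}\,dd'\le\frac C{1+d}.
\]
The kernel of (\ref{volt}) is $O((1+d)^{-2})$, so the iteration series converges to a bounded analytic function. This gives a solution $y_{m+1}$ which is $O(|u|^n)$ throughout the region. On the real axis $y_{m+1}=u^n(1+O(1/u))$ and $y_{m+1}'=O(u^{n-1})$. In the same way we obtain $y_0\sim|u|^n$ at $-\infty$, with $y_0=O(|u|^n)$ for large $u$ in ${\rm Re}\,u\le\omega$.

At either infinite end, the second solution (\ref{z}) equals $Z(u)(1+o(1))$, where $Z=|u|^n\int_{u_*}^ud\xi/(\sigma|\xi|^{2n})$. Up to a power of $|u|$, $Z$ grows like $e^{(u-\omega)^2/2}$. It is not square integrable with weight $\rho$.

Thus $y_a$ is attached to the left end of $I_a$, and $y_{a+1}$ to its right end.

\emph{The origin.} Here $\sigma$ changes sign, with $c_0:=\sigma'(0)\ne0$, and both exponents vanish. There is an analytic solution $\eta_1$ with $\eta_1(0)=1$, and a solution $\eta_2$ such that $\eta_2-\eta_1\log|u|$ is analytic and zero at $0$. A solution on $I_p\setminus\{0\}$ has the form $\alpha_\pm\eta_1+\beta_\pm\eta_2$ for $\pm u>0$, where
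\begin{equation}\label{ab}
\beta_\pm=\lim_{u\to0\pm}uy',\qquad \alpha_\pm=\lim_{u\to0\pm}\big(y-uy'\log|u|\big).
\end{equation}
For two solutions, possibly with different $v$,
\begin{equation}\label{wr}
\lim_{u\to0\pm}\sigma(y\tilde y'-y'\tilde y)=c_0(\alpha_\pm\tilde\beta_\pm-\beta_\pm\tilde\alpha_\pm).
\end{equation}

We call a non-zero product $\Psi=\prod_aQ_a(u_a)$ a \emph{separated solution} with eigenvalue $r\in\R^{m+1}$ if
\begin{itemize}
\item $\tau Q_a=rQ_a$ on $I_a\setminus\{0\}$;
\item $Q_a$ is a multiple of $y_a$ near the left end of $I_a$, and of $y_{a+1}$ near the right end;
\item $\beta_+=\beta_-$ for the factor $Q_p$.
\end{itemize}
We write $\beta$ for this common value, $J=\alpha_+-\alpha_-$ for the jump of $Q_p$, and $\Phi=\prod_{a\ne p}Q_a(u_a)$. The solution is of \emph{type} $\gamma$ if
\begin{equation}\label{type}
J=\gamma\beta\quad(\gamma\in\R),\qquad\qquad \beta=0\quad(\gamma=\infty).
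\end{equation}
Let $\Omega'$ and $d\rho'$ be obtained from $\Omega$ and $d\rho$ by omitting the factor with index $p$. For $m=0$, $\Omega'$ is a point of unit mass.

\begin{lemma}\label{green}
A separated solution lies in $\cH$ and satisfies $R_k^*\Psi=r_k\Psi$. Two separated solutions with real factors satisfy
\begin{equation}\label{G}
\big(r(\lambda)-\tilde r(\lambda)\big)\la\Psi,\tilde\Psi\ra
=c_0(\beta\tilde J-J\tilde\beta)\int_{\Omega'}C_p(\lambda)\,\Phi\tilde\Phi\,d\rho' .
\end{equation}
\end{lemma}

\begin{proof}
The factors have at most power growth and a logarithmic singularity, so $\Psi\in\cH$. Let $\psi\in\cD$ and let $\lambda$ be real. Insert (\ref{lag}) into $\la R(\lambda)\psi,\Psi\ra$ and integrate the $a$th term by parts in $u_a$. The boundary terms at $e_i$ and at infinity vanish. Those at $0\pm$ cancel because $\beta_+=\beta_-$. The second identity in (\ref{lag}) then gives $\la R(\lambda)\psi,\Psi\ra=r(\lambda)\la\psi,\Psi\ra$.

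Next, $(r-\tilde r)Q_a\tilde Q_a\rho$ is the derivative of $\sigma(Q_a\tilde Q_a'-Q_a'\tilde Q_a)$. Its integral over $I_a$ is zero for $a\ne p$. For $a=p$ it equals $c_0(\beta\tilde J-J\tilde\beta)$ by (\ref{wr}). Applying (\ref{lag}) to $r-\tilde r$ gives (\ref{G}).
\end{proof}

Let $(A_-,B_-)$ be the values $(\alpha_-,\beta_-)$ of $y_p$, and let $(A_+,B_+)$ be the values $(\alpha_+,\beta_+)$ of $y_{p+1}$. Neither pair is zero. A separated solution of type $\gamma$ exists exactly when $r$ satisfies the $m+1$ \emph{quantisation conditions}
\begin{equation}\label{quant}
\begin{split}
&\sigma\,(y_ay_{a+1}'-y_a'y_{a+1})\big|_{I_a}=0\qquad(a\ne p),\\
&A_+B_--A_-B_+=\gamma B_+B_- .
\end{split}
\end{equation}
The expressions in the first line are independent of $u$. For $\gamma=\infty$ the last condition means $B_+B_-=0$.

Let $\cS_r$ consist of zero and all separated solutions with eigenvalue $r$, of whatever type. If $\tau Q=rQ$ has a non-zero polynomial solution $Q$, we call $\prod_aQ(u_a)$ a \emph{Bethe state}.

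\begin{lemma}\label{bethe}
The set $\cS_r$ is a vector space of dimension at most two, with a real basis. Its dimension is two exactly when it contains a Bethe state. The separated solutions with $J=\beta=0$ are the Bethe states. They are finite in number up to scale, occur only for $n=0,1,2,\dots$, and lie in $V_{\rm QES}$.
\end{lemma}

\begin{proof}
For $a\ne p$ the factor $Q_a$ is unique up to scale. The factor $Q_p$ is $c_-y_p$ for $u<0$ and $c_+y_{p+1}$ for $u>0$, with $c_-B_-=c_+B_+$. Thus a non-zero $\cS_r$ has dimension two if $B_+=B_-=0$, and dimension one otherwise. A separated solution with $J=\beta=0$ has $Q_p$ proportional to $\eta_1$, which forces $B_+=B_-=0$.

If $\cS_r\neq0$ and $B_+=B_-=0$, then $y_0,\dots,y_{m+1}$ are multiples of one solution $Q$ which is analytic on $\R$. All finite singular points are real, so $Q$ is entire. It is $O(|u|^n)$ in both half-planes ${\rm Re}\,u\ge\omega$ and ${\rm Re}\,u\le\omega$, and hence is a polynomial. The product $\prod_aQ(u_a)$ spans the subspace of $\cS_r$ on which $J=0$.

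Conversely, let $Q$ be a polynomial solution. The leading term of the equation shows that $\deg Q=n$, and $\prod_aQ(u_a)$ is a separated solution with $J=\beta=0$. By the local analysis, the roots $\mu_j$ of $Q$ are simple and avoid the singular points. Evaluating the equation at $\mu_j$ gives (\ref{BAE}). Finally, $\prod_aQ(u_a)$ is proportional to $\prod_jX(\mu_j)$, which has degree $n$ in $(q,x)$. Bethe states with different $r$ are thus orthogonal vectors in the finite-dimensional space $V_{\rm QES}$.
\end{proof}

\section{Complete Spectrum of the Hamiltonians}

We now show that the conditions (\ref{quant}) account for the whole Hilbert space.

\begin{theorem}\label{complete}
For each $\gamma\in\R\cup\{\infty\}$, the space $\cH$ has an orthonormal basis of real separated solutions of type $\gamma$. The diagonal operators defined by $R_k^\gamma\Psi=r_k\Psi$ form an integrable extension. Its joint eigenvalues are exactly the real solutions $r$ of (\ref{quant}). The corresponding self-adjoint Hamiltonian $H^\gamma$ has pure point spectrum, with eigenvalues
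\[
E=wn+2\sum_i\epsilon_is_i+g\,r_m .
\]
\end{theorem}

We use two standard results.

(S) \emph{Sturm--Liouville theory} \cite[Ch.~14]{Wei}. Suppose that a Sturm--Liouville equation with positive leading coefficient and weight is non-oscillatory at both ends, for every real value of the spectral parameter. Then its self-adjoint realisations are bounded below and have compact resolvent. For separated boundary conditions the eigenvalues are simple, and the successive eigenfunctions have $0,1,2,\dots$ zeros.

(A) \emph{Atkinson's theorem} \cite[Ch.~7]{Atk}, \cite[Ch.~4]{Vol}. Let $T_a$ and $V_{ak}$, $0\le a,k\le m$, be Hermitian operators on finite-dimensional spaces $W_a$. Suppose that $\det(V_{ak})$, expanded with tensor products, is positive definite on $\bigotimes_aW_a$. Then there is a basis of product vectors $\bigotimes_aQ_a$, orthonormal for the inner product defined by this determinant, such that $T_aQ_a=\sum_kr_kV_{ak}Q_a$ with real $r_k$.

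\begin{proof}
\emph{One-dimensional operators.} Let $T_a$ be $\kappa^{-1}\tau$ in $\cH_a=L^2(I_a,\kappa\rho\,du)$, with the following boundary conditions. By Section 4, the infinite ends and the ends $e_i$ with $s_i\ge1$ are of limit-point type. At the limit-circle ends $e_i$ with $s_i<1$ we impose $\sigma y'\to0$. The points $0\pm$ are of limit-circle type, with boundary values (\ref{ab}). There we impose $\beta_+=\beta_-$ and (\ref{type}). These two conditions define a maximal subspace on which the difference of the two forms (\ref{wr}) vanishes. Each $T_a$ is therefore self-adjoint. The separated solutions of type $\gamma$ are exactly the non-zero products with $T_aQ_a=(r/\kappa)Q_a$ for all $a$.

Equation (\ref{ode}) is non-oscillatory at every singular point. For $a\ne p$, (S) applies to $T_a$ or $-T_a$ according to the sign of $\sigma$, so $T_a$ is semibounded with compact resolvent. The resolvent of $T_p$ differs by a finite-rank operator from that of a direct sum over the two halves of $I_p$, so it too is compact. Since $\sigma$ has opposite signs on the two halves, $T_p$ is unbounded both above and below.

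\emph{Finite-dimensional approximation.} Let $\psi=\prod_a\psi_a(u_a)$, where $\psi_p$ is an eigenfunction of $T_p$ and $\psi_a\in C_c^\infty(I_a)$ for $a\ne p$. Since $\Delta\le C\prod_a\kappa(u_a)$, the space $\bigotimes_a\cH_a$ embeds continuously and densely in $\cH$. Such $\psi$ therefore span a dense subspace. It suffices to approximate each of them by sums of separated solutions of type $\gamma$.

For $a\ne p$ choose increasing finite-dimensional spaces $W_a^L$, containing $\psi_a$, whose union is a core for $T_a$. Let $W_p^L$ be spanned by the first $L$ members of an eigenbasis of $T_p$ beginning with $\psi_p$. Apply (A) to the compressions of $T_a$ and $u^k/\kappa$ to these spaces. Because $\det(u_a^k)=\Delta$, the determinant defines the inner product of $\cH$. We obtain an $\cH$-orthonormal basis of products $\Psi^L=\prod_aQ_a^L$ in $\bigotimes_aW_a^L$, with real polynomials $r^L$ such that
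\begin{equation}\label{gal}
\int_{I_a}\overline{(\tau\phi-r^L\phi)}\;Q_a^L\,\rho\,du=0\qquad(\phi\in W_a^L).
\end{equation}

Define $\chi_k$ by $\sum_k\chi_k\lambda^k=\Delta^{-1}\sum_aC_a(\lambda)\tau_a\psi$. On the support of $\psi$ the variables $u_a$, $a\ne p$, stay in compact subsets of $I_a$. There $\Delta\ge c\,\kappa(u_p)$, the coefficients of $C_a$ are $O(\kappa(u_p))$, and those of $C_p$ are bounded. Thus $|\chi_k|\le C|\psi_p(u_p)|$ there, and $\chi_k\in\cH$. Equations (\ref{lag}) and (\ref{gal}) give $\la\chi_k,\Psi^L\ra=r_k^L\la\psi,\Psi^L\ra$. Parseval's identity for $\psi$ and Bessel's inequality for $\chi_k$ now show that, for any $\Lambda>0$,
\begin{equation}\label{tight}
\sum_{|r^L|\le\Lambda}|\la\psi,\Psi^L\ra|^2\ \ge\ \|\psi\|^2-\Lambda^{-2}\sum_k\|\chi_k\|^2 .
\end{equation}
Here $|r|$ is the Euclidean norm of the coefficient vector.

\emph{Passage to the limit.} Take a sequence of basis vectors with $L\to\infty$ and $|r^L|\le\Lambda$, and rescale their factors to unit norm in $\cH_a$. For $a\ne p$, (\ref{gal}) bounds the quadratic form of $T_a$ on $Q_a^L$. For $a=p$ it bounds $T_pQ_p^L$, because $W_p^L$ is invariant under $T_p$. By compactness of the resolvents, a subsequence has $r^L\to r$ and $Q_a^L\to Q_a\ne0$ in $\cH_a$. By (\ref{gal}) and the core property, $T_aQ_a=(r/\kappa)Q_a$. The product $\prod_aQ_a$ has non-zero norm in $\cH$. Hence a subsequence of the $\Psi^L$ converges in $\cH$ to a separated solution of type $\gamma$.

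The set of all $\Psi^L$ with $|r^L|\le\Lambda$ is therefore precompact. By orthonormality, the number of terms in (\ref{tight}) is bounded in $L$. Along a subsequence they all converge, and (\ref{tight}) holds for a finite orthonormal set of separated solutions of type $\gamma$. Letting $\Lambda\to\infty$ proves completeness.

By (\ref{G}), solutions of the same type with different $r$ are orthogonal. We may thus choose a real orthonormal basis. The diagonal operators $R_k^\gamma$ are self-adjoint with commuting spectral projections, and Lemma \ref{green} shows that they extend the $R_k$.
\end{proof}

\section{Classification of the Integrable Extensions}

An arbitrary integrable extension is not assumed to have eigenvectors, or to be defined by a local boundary condition. We show that both properties follow from commutativity.

\begin{theorem}\label{class}
Every integrable extension equals $(R_0^\gamma,\dots,R_m^\gamma)$ for exactly one $\gamma\in\R\cup\{\infty\}$. Its joint spectrum has no accumulation point in $\R^{m+1}$. The Hamiltonians $H^\gamma$ are pairwise distinct. The deficiency indices of $H$ on $\cD$ are $(1,1)$ for $m=0$ and $(\infty,\infty)$ for $m\ge1$.
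\end{theorem}

\begin{proof}
Let $\hat R=(\hat R_0,\dots,\hat R_m)$ be an integrable extension. For $F$ in the intersection of the domains, write $F_k=\hat R_kF$.

\emph{Step 1: weak form of the separated equations.} Let $\cT$ be the space of compactly supported functions on $\R\times[0,\infty)^m$ which are smooth up to the boundary. The generators preserve $\cT$. Integration by parts against polynomials produces no boundary terms, since these contain a factor $x_i^{2s_i}$. Hence $\cT$ lies in the domain of every power of the self-adjoint operator $N$. Each $R_k$ is at most quadratic in $b,b^\dg,N,S_i^{z,\pm}$, so $\|R_k\psi\|\le C\|(N+1)^2\psi\|$ on $\cD$. Thus $\cT$ lies in the domain of the closure of $R_k$, which acts there by its differential expression.

Let $\phi=\prod_l\phi_l(u_l)$, where $\phi_l\in C_c^\infty(I_l)$ for $l\ne a$, and $\phi_a$ is smooth and compactly supported on the closure of $I_a$. Since $\Delta\ne0$ on the support, $u_a^k\phi/\Delta\in\cT$. The formal adjoint of (\ref{sep}) gives $\sum_kR_k(u_a^k\phi/\Delta)=\Delta^{-1}\tau_a\phi$. Therefore
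\begin{equation}\label{weak}
\int_\Omega F\,\tau_a\phi\,d\rho=\sum_k\int_\Omega u_a^kF_k\,\phi\,d\rho .
\end{equation}

\emph{Step 2: the joint spectrum is discrete.} Let $\cK$ be the joint spectral subspace for $|r|\le\Lambda$. The $\hat R_k$ act on it as bounded commuting self-adjoint operators. For $F\in\cK$, (\ref{weak}) gives $\tau_aF=\sum_ku_a^kF_k$ on $\Omega_0=\Omega\setminus\{u_p=0\}$, with $F_k\in\cK$. Divide by $u_aP(u_a)$ and sum over $a$. This expresses the Laplacian of $F$ through $F$, its first derivatives and the $F_k$. Repeated use of elliptic regularity gives $\cK\subset C^\infty(\Omega_0)$, and the inclusion is continuous by the closed graph theorem. Hence $F(u)=\la K(u),F\ra$ for a smooth function $K:\Omega_0\to\cK$, and
\begin{equation}\label{K}
\tau_aK=\sum_ku_a^k\hat R_kK,\qquad \dim\cK=\int_\Omega\|K(u)\|^2\Delta\,d\rho .
\end{equation}

Fix an end of $I_a$, and let $y(u;r)$ and $z(u;r)$ be the two solutions attached to it in Section 4. By the functional calculus, near that end
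\[
K=y(u_a;\hat R)K_1+z(u_a;\hat R)K_2,
\]
where $K_1,K_2$ are smooth functions of the other variables. We claim that $K_2=0$.

At an infinite end, $F=Z(u_a)\big(\la K_2,F\ra+o(1)\big)$. Square integrability forces $\la K_2,F\ra=0$ almost everywhere, and hence everywhere, for each $F\in\cK$. At a finite end, $\sigma\partial_aK\to K_2$ locally uniformly in the other variables, by (\ref{flux}). In (\ref{weak}) take $\phi_a$ supported near the end and equal to $1$ close to it, and take $\phi_l\in C_c^\infty(I_l\setminus\{0\})$ for $l\ne a$. Integration by parts in $u_a$ leaves $\int\la K_2,F\ra\prod_{l\ne a}\phi_l\rho\,du_l=0$. Again $K_2=0$.

Cut each $I_a$ at one interior point, using $0$ for $I_p$. This divides $\Omega$ into $2^{m+1}$ boxes. Each box selects one end of each $I_a$, with solution $y^{(a)}\in\{y_a,y_{a+1}\}$. Near these ends the operators $y^{(a)}(u_a;\hat R)$ are invertible, and the claim shows that
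\begin{equation}\label{box}
K(u)=\prod_ay^{(a)}(u_a;\hat R)\,K_*
\end{equation}
with a constant vector $K_*$. By uniqueness for the differential equations in (\ref{K}), this holds on the whole box. Consequently
\[
\|K(u)\|\le C\big(1+\big|\log|u_p|\big|\big)\prod_a(1+|u_a|)^{|n|},
\]
and $\dim\cK<\infty$ by (\ref{K}).

The joint spectrum is thus discrete, and $\cH$ has a basis of joint eigenvectors. Such an eigenvector solves $\tau_aF=r(u_a)F$ and, by (\ref{box}), is a multiple of the required solution at each end. It therefore factorises as $Q_p(u_p)\prod_{a\ne p}y_a(u_a)$. Taking $a=p$ and $\phi_p=1$ near $0$ in (\ref{weak}) gives $\beta_+=\beta_-$. So each joint eigenspace is a subspace of some $\cS_r$.

Bethe states lie in $\cD$ and are eigenvectors of every extension. By Lemma \ref{bethe} we can choose a real orthonormal eigenbasis containing them. Its other members, which we call \emph{singular}, have $(J,\beta)\ne(0,0)$. Each of these has a unique type. It remains to prove that the types coincide.

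\emph{Step 3: the boundary functions are total.} The function $C_p(0)=\Delta|_{u_p=0}$ is positive on $\Omega'$. Put
\[
\cB=L^2\big(\Omega',C_p(0)\,d\rho'\big),\qquad
M_\lambda=\frac{C_p(\lambda)}{C_p(0)}=\prod_{a\ne p}\Big(1-\frac\lambda{u_a}\Big).
\]
The $u_a$ with $a\ne p$ are bounded away from zero, so $M_\lambda$ is bounded. We show that the functions $\Phi$ of the singular basis vectors span a dense subspace of $\cB$.

Choose $\delta>0$ with $[0,\delta]\subset I_p$. Let $\ell$ be smooth on $(0,\delta]$, equal to $\log u$ near $0$ and to zero near $\delta$. Then $\tau\ell$ is bounded. Define
\[
\Gamma F=\frac1{c_0}\int_0^\delta\Big(F\,\tau\ell-\ell\sum_ku_p^kF_k\Big)\rho(u_p)\,du_p .
\]
For $0\le u_p\le\delta$ the weights $\Delta$ and $C_p(0)$ are comparable. By the Cauchy--Schwarz inequality, $\|\Gamma F\|_\cB^2\le C(\|F\|^2+\sum_k\|F_k\|^2)$. Green's formula and (\ref{ab}) give $\Gamma\Psi=\alpha_+\Phi$ for a basis vector. Together with (\ref{sep}) they also give $\Gamma\phi=\phi|_{u_p=0}$ for $\phi\in C_c^\infty(\Omega)$.

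Any element of $C_c^\infty(\Omega')$ is the restriction of some such $\phi$. By adding a function in $C_c^\infty(\Omega_0)$ we can make $\phi$ orthogonal to the finitely many Bethe states. Its expansion then contains only singular basis vectors, and converges in the graph norm of every $\hat R_k$. Applying $\Gamma$ proves the density.

\emph{Step 4: there is only one type.} Let $\gamma$ be the type of some singular basis vector. Let $\cB_1$ be the closed span of the $\Phi$ of type $\gamma$, and $\cB_2$ that of the $\Phi$ of all other types, taking only singular basis vectors in both cases. For two different types, $\beta\tilde J-J\tilde\beta\ne0$. Orthogonality and (\ref{G}) therefore give
\[
M_\lambda\cB_1\perp\cB_2\qquad(\lambda\in\R).
\]
The case $\lambda=0$ and Step 3 show that $\cB=\cB_1\oplus\cB_2$. Hence $\cB_1$ is invariant under every $M_\lambda$, and so under all symmetric polynomials in the $1/u_a$, $a\ne p$.

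Suppose that two types occur, with functions $\Phi\in\cB_1$ and $\tilde\Phi\in\cB_2$. The finite signed measure $\Phi\tilde\Phi\,C_p(0)\,d\rho'$ then annihilates all these polynomials. The elementary symmetric functions of the $1/u_a$ map $\Omega'$ continuously and injectively into a bounded subset of $\R^m$. By the Weierstrass theorem the measure vanishes. This is impossible, since $\Phi$ and $\tilde\Phi$ are non-zero almost everywhere. All basis vectors thus have type $\gamma$, and $\hat R_k=R_k^\gamma$.

\emph{Step 5: deficiency indices.} Take singular basis vectors $\Psi$ and $\tilde\Psi$ for two different values $\gamma$ and $\tilde\gamma$. The coefficient of $\lambda^m$ in (\ref{G}) is
\begin{equation}\label{bf}
\la R_m^*\Psi,\tilde\Psi\ra-\la\Psi,R_m^*\tilde\Psi\ra
=c_0(\beta\tilde J-J\tilde\beta)\Big\la\Phi,\prod_{a\ne p}(-u_a)^{-1}\,\tilde\Phi\Big\ra_{\cB}.
\end{equation}
We may normalise the factors $Q_p$ so that $(J,\beta)$ is constant within each family. The prefactor is then a non-zero constant. Both families of boundary functions are total by Step 3, and the multiplication operator is bounded and injective. Thus (\ref{bf}) has rank $\dim\cB$.

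In particular (\ref{bf}) is not identically zero, so $H^\gamma\ne H^{\tilde\gamma}$. The rank of the full boundary form of $R_m^*$ is the sum of the deficiency indices, and these are equal because $H$ is real. For $m\ge1$ we have $\dim\cB=\infty$, so both are infinite. For $m=0$ they are positive. They are at most one in that case, because $H$ is a Jacobi matrix, possibly after splitting off a finite block.
\end{proof}

\section{Quantum Numbers and the Quasi-Exactly Solvable Sector}

For a separated solution and $a\ne p$, let $\nu_a$ be the number of zeros of $Q_a$ in $I_a$. If the type $\gamma$ is finite, $Q_p$ is non-trivial on both halves of $I_p$. Let $\nu_\pm$ be the number of its zeros with $\pm u>0$, and put
\[
\nu_p=\nu_+-\nu_- .
\]
The following is an analogue of Klein's oscillation theorem, with one signed quantum number.

\begin{theorem}\label{label}
For $\gamma\in\R$ the joint spectrum is simple. Every choice of $\nu_p\in\mathbb Z$ and of integers $\nu_a\ge0$, $a\ne p$, belongs to exactly one joint eigenvalue. For $n=0,1,2,\dots$ the Bethe states form a basis of $V_{\rm QES}$, and they are the states for which
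\begin{equation}\label{qes}
n-|\nu_p|-\sum_{a\ne p}\nu_a\in\{0,2,4,\dots\}.
\end{equation}
For $\gamma=\infty$ the joint eigenvalues of the Bethe states are double, and all others are simple.
\end{theorem}

\begin{proof}
By Lemma \ref{bethe}, a two-dimensional $\cS_r$ contains a Bethe state and has $\beta=0$ throughout. All its elements have type $\infty$, while only the multiples of the Bethe state have finite type. This proves the statements on multiplicity. From now on $\gamma$ is finite.

\emph{One variable.} We claim that $T_a-r/\kappa$ has exactly one eigenvalue $t_a(r)$ with any prescribed $\nu_a$, and that $t_a$ is continuous. We also claim that $t_a(\tilde r)<t_a(r)$ if $\tilde r>r$ on $I_a$. For $a\ne p$ this follows from (S) and the min-max principle.

For $a=p$ consider (\ref{ode}), and let $\nu_-$ and $\nu_+$ count the zeros of $y_p$ and $y_{p+1}$ on their respective halves. Put $\hat A_+=A_+-\gamma B_+$ and $\hat A_-=A_-$, and define
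\[
\theta_\pm=\pi\nu_\pm+\vartheta_\pm,\qquad \cot\vartheta_\pm=\hat A_\pm/B_\pm,\qquad 0<\vartheta_\pm\le\pi,
\]
with $\vartheta_\pm=\pi$ when $B_\pm=0$. These phases are continuous in $v$. Indeed, zeros are simple and cannot enter at the outer ends. Near the origin $\eta_2/\eta_1$ tends monotonically to $-\infty$. So the count can change only where $B_\pm=0$, and nearby there is one additional zero precisely when $B_\pm/A_\pm>0$. This compensates the jump of $\vartheta_\pm$ from $\pi$ to $0$.

Put $\Theta=\theta_+-\theta_-$. The number $t$ is an eigenvalue exactly when $\Theta\in\pi\mathbb Z$, and then $\Theta=\pi\nu_p$. Green's formula and (\ref{wr}) give the variation
\[
c_0\,\delta\Theta=\int_{I_p\cap\{u>0\}}\frac{\delta v\;y_{p+1}^2\,\rho\,du}{\hat A_+^2+B_+^2}
+\int_{I_p\cap\{u<0\}}\frac{\delta v\;y_p^2\,\rho\,du}{\hat A_-^2+B_-^2}.
\]
Thus $c_0\Theta$ is strictly increasing in $v$, and in particular in $t$. The eigenvalues are unbounded in both directions, so $\Theta$ takes every real value as $t$ varies. The claims follow by solving $\Theta=\pi\nu_p$ for $t$.

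\emph{All variables.} Fix the quantum numbers and consider the continuous map $r\mapsto(t_0(r),\dots,t_m(r))$ of $\R^{m+1}$ into itself. A non-zero polynomial of degree at most $m$ has a strict sign on at least one of the $m+1$ intervals. By monotonicity the map is injective.

It is also proper. Otherwise there is a sequence with $|r^L|\to\infty$ and all $t_a(r^L)$ bounded. Passing to a subsequence, $r^L/|r^L|\to r^\infty\ne0$, and the $r^L$ have the same strict sign on some fixed $I_a$. On an interval where $\sigma r^L>0$, Sturm comparison on a compact subinterval free of zeros of $r^\infty$ shows that the number of zeros of the eigenfunction tends to infinity. On an interval where $\sigma r^L<0$, comparison with (\ref{ode}) for $r=0$ and a suitable fixed $t$ shows that this number stays bounded.

If $a=p$, one case occurs on each half of $I_p$, contradicting the constancy of $\nu_p$. If $a\ne p$, only $\sigma r^L<0$ is possible. The operator ${\rm sgn}(\sigma)T_a$ is bounded below. Its quadratic form and $\int|r^L(u)||Q^L|^2\rho\,du$ are then both bounded on the normalised eigenfunctions $Q^L$. By compactness a subsequence converges to a unit vector $Q$ with $\int|r^\infty(u)||Q|^2\rho\,du=0$, which is impossible.

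The image of the map is open by invariance of domain, and closed by properness. The map is therefore bijective. Its unique zero is the required joint eigenvalue.

\emph{The QES sector.} The invariant space $V_{\rm QES}\subset\cD$ is spanned by joint eigenvectors. Being polynomials, these have $J=\beta=0$, so they are Bethe states. Their roots are real, by the classical argument for Stieltjes polynomials \cite[\S6.8]{Sz}. Indeed, at a root with largest positive imaginary part the left side of (\ref{BAE}) would have negative imaginary part. Hence $\nu_++\nu_-+\sum_{a\ne p}\nu_a=n$, which implies (\ref{qes}). The solutions of (\ref{qes}) correspond one to one to such decompositions of $n$ into $m+2$ non-negative integers. Their number is $\binom{n+m+1}{m+1}=\dim V_{\rm QES}$, so all of them occur.
\end{proof}

For example, take $m=0$. The separated equation is the biconfluent Heun equation
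\[
uQ''+(1+\omega u-u^2)Q'+(nu+r_0)Q=0,\qquad E=wn+gr_0 .
\]
For finite $\gamma$ the energy is strictly monotone in $\nu_0$, and the Bethe states have $\nu_0=-n,-n+2,\dots,n$. Exactly one level from outside the QES sector lies between consecutive Bethe levels.

The degeneracy at $\gamma=\infty$ comes, for every $m$, from an additional symmetry. The condition $\beta=0$ decouples the two halves of $I_p$. The extension therefore commutes with multiplication by ${\rm sgn}\,X(0)=-{\rm sgn}\,u_p$, where $X(0)=q-\omega+\sum_ix_i/e_i$. Each Bethe state has the explicit partner ${\rm sgn}(X(0))\prod_jX(\mu_j)$.

\section{Conclusion}

We have extended the partial solution of the bosonic quasi-Gaudin models in \cite{LLZ} to the whole Hilbert space. The solution holds for all positive lowest weights and all real $n$, including values with no QES sector. The models have exactly one circle of integrable self-adjoint realisations. For each of them the eigenvalues are given by (\ref{quant}), and the factorised eigenfunctions are complete.

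Like Braak's solution of the Rabi model \cite{Braak}, the quantisation conditions are built from local solutions of an ordinary differential equation, given by convergent series. The algebraic Bethe ansatz produces vectors with finitely many excitations, which are polynomials in our representation. It therefore reaches only those eigenstates which are regular on the hyperplane $X(0)=0$, and these do not depend on $\gamma$.

Two questions remain. The joint spectrum is discrete, but for $m\ge1$ we have not determined whether the energies alone accumulate at finite values. It would also be useful to know whether a physical regularisation of the cubic terms selects one of the integrable extensions.

\end{document}
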